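\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand*{\RR}{\mathbb R}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\EE}{\mathbb E}
\newcommand*{\calF}{\mathcal F}
\newcommand*{\ind}{\mathbf 1}
\newcommand*{\sign}{\operatorname{sign}}
\newcommand*{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The girth threshold for online vector balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vectors $X_1,\dots,X_T\in\RR^n$, fixed in advance, arrive one at a time and must be signed on arrival. We show that if the hypergraph of their supports has girth at least $C\log\log T$, then an efficient online algorithm attains, with high probability, prefix discrepancy
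\[
 O\Big(\max_t\|X_t\|_2+\max_t\|X_t\|_\infty\,\log\log T\Big).
\]
Nothing is assumed about the entries, the order of arrival, or the number of vectors that use a coordinate. For $d$--sparse vectors in $[-1,1]^n$ the bound is $O(\sqrt d+\log\log T)$, which Altschuler and Tikhomirov proved for $T=\Theta(n)$ independent, uniformly random $d$--sparse binary vectors. The girth assumption is of optimal order: at girth $o(\log\log T)$ the bound fails even for $d=2$. As a consequence, the Altschuler--Tikhomirov bound survives an adversary who sees all the random supports and then chooses both the entries and the order.
\end{abstract}

\maketitle

\section{Introduction}

In online vector balancing, vectors $X_1,\dots,X_T\in\RR^n$ are shown to an algorithm one after another, and each receives a sign $\sigma_t\in\{-1,1\}$ before the next one appears. The goal is to keep the \emph{prefix discrepancy}
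\[
 \max_{t\le T}\Big\|\sum_{s\le t}\sigma_sX_s\Big\|_\infty
\]
small. If the vectors have Euclidean norm at most one and are fixed in advance, the best possible guarantee has order $\sqrt{\log T}$, and two coordinates are enough for the lower bound \cite{KRR}. Random sparse inputs are much easier. Altschuler and Tikhomirov \cite{AT} showed that for $T=n$ independent, uniformly random $d$--sparse binary vectors, with $2\le d\le n/2$, the optimal order is $\sqrt d+\log\log n$.

Their proof uses randomness at every step: the next support is uniform whatever the present state, and this gives a potential function its drift. We show that their bound follows from a deterministic property of the supports, namely the absence of short cycles, and we determine how long the excluded cycles must be.

Let $R_t$ be the support of $X_t$. A \emph{cycle of length $k\ge2$} consists of distinct coordinates $i_1,\dots,i_k$ and distinct times $t_1,\dots,t_k$ such that $i_u,i_{u+1}\in R_{t_u}$ for all $u$, where $i_{k+1}=i_1$. The \emph{girth} of the input is the least length of a cycle, and is infinite if there is none.

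\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all sufficiently large $T$. Put $L:=\log\log T$.
\begin{itemize}
\item For all $a,b>0$ there is an efficient randomized online algorithm with the following guarantee. For every $n$ and every fixed input $X_1,\dots,X_T\in\RR^n$ of girth at least $250L$ with $\|X_t\|_2\le a$ and $\|X_t\|_\infty\le b$ for all $t$, with probability at least $1-1/T$,
\begin{equation}\label{eq:UB}
 \max_{t\le T}\Big\|\sum_{s\le t}\sigma_sX_s\Big\|_\infty\le C\,(a+bL).
\end{equation}
\item For every integer $2\le g\le L/12$ there is a distribution on inputs of girth greater than $g$, consisting of $T$ vectors in $\{-1,0,1\}^T$ with at most two nonzero entries each, on which every online algorithm satisfies, with probability at least $1-e^{-\sqrt T}$,
\begin{equation}\label{eq:LB}
 \Big\|\sum_{s\le T}\sigma_sX_s\Big\|_\infty\ge\frac{g}{100}\,\exp\Big(\frac{L}{16g}\Big).
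\end{equation}
\end{itemize}
\end{theorem}

When $g=o(L)$, the right side of \eqref{eq:LB} is $\omega(L)$. Hence $\log\log T$ is exactly the order of girth needed for \eqref{eq:UB}. The algorithm is given $T$, $a$ and $b$, and performs $O(L)$ operations on real numbers for each nonzero entry. A coordinate may be used by any number of vectors, and the vectors need not be sparse.

Random supports have very few short cycles. This leads to the following strengthening of the upper bound in \cite{AT}.

\begin{corollary}[Adversarial entries and order]\label{cor:random}
There are absolute constants $c,C>0$ such that the following holds for large $n$, $2\le d\le n/2$ and $n\le T\le n^{1+c/\log\log n}$. There is an efficient randomized online algorithm such that, with probability at least $1-1/T$, independent uniform $d$--subsets $Q_1,\dots,Q_T$ of $[n]$ have this property: for every permutation $\pi$ of $[T]$ and all vectors $X_t\in[-1,1]^n$ supported in $Q_{\pi(t)}$, the algorithm has prefix discrepancy at most $C(\sqrt d+\log\log n)$ with probability at least $1-1/T$ over its own randomness.
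\end{corollary}

The model of \cite{AT} is the case where $T=n$, $\pi$ is the identity and $X_t$ is the indicator of $Q_t$. Uniformity of the supports is not essential either; see Lemma~\ref{lem:fewcycles}.

\begin{remark}[Optimality of the bound]\label{rem:optimal}
Both terms in \eqref{eq:UB} are needed. Take $T=n$ and $2\le d\le T^{c/L}$ in the model of \cite{AT}, and replace by zero each vector that would close a cycle shorter than $250L$. By Lemma~\ref{lem:fewcycles}, with high probability this changes every signed sum by $O(1)$ in each coordinate. So the lower bound $\Omega(\sqrt d+\log\log T)$ of \cite[Theorem~1.1]{AT} holds for binary inputs of girth at least $250L$.
\end{remark}

We do not prove an upper bound matching \eqref{eq:LB} below the threshold. It is natural to ask whether $2$--sparse inputs of girth $g\le L$ with entries in $[-1,1]$ always admit discrepancy $O(g)\,(\log T)^{O(1/g)}$. We have not tried to optimize constants.

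\subsection{Previous work}
The closest results are \cite{AT} and its extension by Wengiel \cite{Wengiel}. Wengiel obtains the order $\sqrt d+\log\log n$ for prefixes at all polynomial horizons $T\ge n$, and for the final sum at every prescribed time $T\ge n$. There the supports are independent and uniform, and the nonzero entries are ones or independent signs. Corollary~\ref{cor:random} covers shorter horizons than \cite{Wengiel}, against a much stronger adversary.

For fixed inputs, Kulkarni, Reis and Rothvoss \cite{KRR} proved the bound $O(a\sqrt{\log T})$, and Aden-Ali \cite{AdenAli} achieved it in linear time. The bound $O(a)$ is known when $(a/b)^2$ exceeds $\log T$ by a suitable power of $\log\log T$. This is due to Altschuler and Tikhomirov \cite{ATbf} for $d$--sparse vectors with $a=b\sqrt d$, and to Hmadi \cite{Hmadi} in general. At large girth, Theorem~\ref{thm:main} gives $O(a)$ as soon as $(a/b)^2\ge(\log\log T)^2$.

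More is known for the carpool problem, where each vector has the form $e_i-e_j$. The order $\log\log n$ for uniformly random edges goes back to Ajtai et al.\ \cite{Ajtai}, and Lei \cite{Lei} proved the optimal bound $O((\log T)^{1/3})$ for arbitrary fixed sequences. Bansal, Prabhu, Singla and Sundaram \cite{BPSS} showed that the greedy rule has discrepancy $O(p^{1/3}+\log m)$ on a connected graph with $m$ vertices and $m-1+p$ edges. They deduced the bound $O(\log\log n)$ for $O(n)$ random edges of a regular graph of polynomial degree, even with adversarial weights. Their argument splits the input into batches whose components have logarithmic size. Large girth alone provides no such decomposition.

\subsection{Proof overview}

\subsubsection{Lower bound}
As in \cite{Ajtai}, the adversary joins coordinates of equal discrepancy, and is made oblivious by guessing the signs in many independent attempts. The new point is to keep the girth large. The play is divided into phases, and after each phase the surviving coordinates are thinned until the paths between them have small total weight.

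\subsubsection{Upper bound}
Large girth is useful when decisions are local. If the state of each coordinate depends only on random seeds at distance $O(L)$, then the coordinates in an arriving support are independent. The usual rules are not local, since each sign depends on earlier signs, and these on still earlier ones.

To get around this, we write each sign as the sum of the moves of two players. On some of the vectors, called \emph{shared}, a move is a uniform random number plus a real correction of the player's choice. The players are coupled so that their moves add up to $\pm1$, while each of them separately sees independent noise. Corrections therefore create no new noise. Every other vector is \emph{private} to one player, who chooses its sign outright.

Each player cuts the history of each coordinate into pieces and runs three procedures.
\begin{enumerate}
\item Every piece asks for corrections that confine it. The requests of other pieces disturb it, and this disturbance is treated as a new noise of half the amplitude. After $O(L)$ such levels, all but a few pieces are balanced.
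\item The few exceptional pieces take over their private vectors. Conflicts are settled by $O(L)$ levels of priority, and each piece loses $O(L)$ conflicts.
\item The total of a finished piece is cancelled slowly during the next piece. The disturbance that this causes is removed by $O(L)$ further levels, whose amplitudes decay doubly exponentially.
\end{enumerate}
Each level reads only the earlier levels of its neighbors, so the whole strategy is local.

\begin{remark}[Comparison with previous algorithms]
Forming a sign from several coupled walks, each analyzed separately, is an idea of Aden-Ali \cite{AdenAli}, also used in \cite{ATbf}. Our particular coupling is the subtractive dither of quantization theory \cite{Schuchman}. Our potential is a continuous variant of the inverse-square potential with exponential continuation from \cite{AT}, which in turn builds on \cite{BS}. Giving priority to exceptional coordinates is also taken from \cite{AT}, and the doubly exponential recursion is familiar from balanced allocations \cite{ABKU}.
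\end{remark}

\subsection{Model and notation}
We regard the vectors as the columns of a matrix, and call coordinates \emph{rows} and times \emph{columns}. The \emph{incidence graph} joins row $i$ to column $t$ when $i\in R_t$. The input is independent of the algorithm's randomness. Logarithms are natural, $\sign(0):=0$, and $T$ is always assumed to exceed a suitable absolute constant. We write $[x]_\delta:=\max\{-\delta,\min\{x,\delta\}\}$. A probability is \emph{negligible} if it is $O(T^{-10})$. We will take a union bound over at most $T^5$ events of negligible probability.

\section{Lower bound}\label{sec:lower}

Here every nonzero column has the form $e_u-e_w$, and we view it as an edge on the set of rows. Either sign raises one endpoint by one and lowers the other by one. For now the adversary may see the signs. Fix integers $g\ge2$ and $k\ge1$, and give a simple path with $r$ edges the weight $(4k)^{-r}$.

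\begin{definition}
A set $A$ of rows is \emph{scattered} if, for every $u\in A$, the simple paths from $u$ to $A\setminus\{u\}$ in the current graph have total weight at most $1/4$.
\end{definition}

\begin{lemma}[One phase]\label{lem:phase}
Let $A$ be a scattered set of at least $(4k)^{g+2}$ rows with a common running sum. The adversary can present at most $k|A|$ edges, each joining rows whose current distance is at least $g$, after which there is a scattered set $A'\subset A$ with $|A'|\ge|A|/(128k^2)$ whose rows have a common running sum that is larger by at least $\sqrt k/32$.
\end{lemma}

\begin{proof}
The adversary plays $k$ rounds. At the start of a round, group the rows of $A$ by their running sums; there are at most $2k+1$ groups. As long as some group contains two rows at distance at least $g$ that are both unused in this round, join them.

During the phase each row of $A$ gains at most $k$ edges, all inside $A$. Cut a simple path between rows of $A$ at its visits to $A$. Each segment is a new edge or an old path between rows of $A$, and the possible segments from a given row have total weight at most $k/(4k)+1/4=1/2$. Summing over the number of segments, we find that throughout the phase
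\begin{equation}\label{eq:paths}
 \text{the simple paths from any $u\in A$ to $A\setminus\{u\}$ have total weight at most $1$.}
\end{equation}
In particular, at most $(4k)^{g-1}$ other rows of $A$ are at distance less than $g$ from $u$. So each round leaves at most $(2k+1)(4k)^g\le|A|/2$ rows unused.

Let $x$ be the change in the running sum of a uniformly random row of $A$ since the start of the phase. Always $\EE x=0$ and $|x|\le k$. An edge replaces two values $y,y$ by $y+1,y-1$. Hence each round increases $\EE x^2$ by an amount in $[1/2,1]$, and increases $\EE x^4$ by at most $6\EE x^2+1\le7k$. At the end of the phase, H\"older's inequality gives
\[
 2\,\EE x_+=\EE|x|\ge\frac{(\EE x^2)^{3/2}}{(\EE x^4)^{1/2}}\ge\frac{(k/2)^{3/2}}{\sqrt7\,k}\ge\frac{\sqrt k}8 .
\]
Therefore $x\ge\sqrt k/32$ on at least a fraction $1/(32k)$ of $A$. Some such value is taken on a set $A''$ of at least $|A|/(32k^2)$ rows.

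We finish with Lov\'asz's partition argument \cite{Lovasz}. Split $A''$ into four classes so as to minimize the total weight of paths with both ends in the same class. Moving one row cannot decrease this total, so by \eqref{eq:paths} every class is scattered. Let $A'$ be the largest class.
\end{proof}

\begin{proof}[Proof of \eqref{eq:LB}]
Take $k:=\lfloor e^{L/(8g)}/4\rfloor$. Since $g\le L/12$, we have $k\ge1$, and so $k\ge e^{L/(8g)}/8$. Start with $(4k)^{6g}$ isolated rows. As $128k^2\le(4k)^4$, Lemma~\ref{lem:phase} can be applied $g$ times. This uses at most $m:=(4k)^{7g}\le(\log T)^{7/8}$ columns, and we pad with zero columns to make exactly $m$. Whatever the signs, the graph has girth greater than $g$, and some row ends with sum at least
\[
 \frac{g\sqrt k}{32}\ge\frac g{100}\,e^{L/(16g)}.
\]

To obtain an input that is independent of the algorithm, play this strategy against $m$ independent uniform signs. Repeat $\lfloor T/m\rfloor$ times independently on disjoint sets of rows, and pad with zeros. At most $T$ rows are used. Given the earlier attempts, the guessed signs of an attempt agree with those of the algorithm with probability $2^{-m}$. So all attempts fail with probability at most $(1-2^{-m})^{\lfloor T/m\rfloor}\le e^{-\sqrt T}$.
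\end{proof}

\section{Upper bound}\label{sec:upper}

Throughout this section,
\[
 \alpha:=\frac{10^{-6}}L,\qquad \tau:=(\log T)^{-2}=e^{-2L},\qquad K:=\lceil30L\rceil .
\]
Note that $2^{-K}\le\tau^{10}$, that $K\alpha\le1/8$, and that $e^{-c/\tau}$ is negligible for every fixed $c>0$. A row is \emph{heavy} if all its nonzero entries exceed $\tau$ in absolute value, and \emph{light} if none does. We prove the following normalized statement.

\begin{proposition}\label{prop:upper}
Let $v_1,\dots,v_T$ be a fixed input of girth greater than $8K$, with $\|v_t\|_2\le1$ and $\|v_t\|_\infty\le\alpha$. Suppose that it has at most $T^2$ nonzero entries, and that every row is heavy or light. There is an online algorithm, depending only on $T$, whose prefix discrepancy is at most an absolute constant with probability at least $1-1/T$.
\end{proposition}

We write $v_{ti}$ for the entry of $v_t$ in row $i$ and $R_t$ for the support of $v_t$, and we ignore zero rows.

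\subsection{Local computations}
Each column has an independent seed $\omega_t=(\lambda_t,U_t)$. The \emph{label} $\lambda_t$ equals $0$, $1$, $2$ with probabilities $1/20$, $19/40$, $19/40$. The \emph{noise} $U_t$ is uniform on $[-1,1]$ and independent of $\lambda_t$.

Let $B_r(i,t)$ be the set of columns that can be reached from row $i$ by a path in the incidence graph that visits at most $r$ columns, all earlier than $t$. A quantity attached to row $i$ at time $t$ has \emph{depth $r$} if, for the fixed input, it is a function of $(\omega_s)_{s\in B_r(i,t)}$. Let $\calF_{i,t}$ be the $\sigma$--field generated by $(\omega_s)_{s\in B_{4K}(i,t)}$. For each $i$, these form a filtration in $t$.

\begin{lemma}[Locality]\label{lem:local}\leavevmode
\begin{enumerate}
\item Suppose that a quantity of row $i$ at time $t$ is computed from the following data, for the columns $s<t$ containing $i$: the seed $\omega_s$, and quantities of depth $r$ of the rows in $R_s$ at time $s$. Then it has depth $r+1$.
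\item For every $t$, the seed $\omega_t$ and the $\sigma$--fields $\calF_{i,t}$, $i\in R_t$, are mutually independent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s<t$ and $i,j\in R_s$, then $\{s\}\cup B_r(j,s)\subset B_{r+1}(i,t)$. This proves (1). For (2), suppose that $B_{4K}(i,t)$ and $B_{4K}(j,t)$ meet for distinct $i,j\in R_t$. Then a path through at most $8K-1$ earlier columns joins $i$ to $j$. With column $t$ it forms a cycle of length at most $8K$, a contradiction.
\end{proof}

Every quantity that we attach to a row will have depth at most $4K$.

\subsection{Pieces and shared columns}
Cut the nonzero entries of each heavy row, in order of arrival, into \emph{blocks}. A block is complete as soon as its \emph{weight} $\sum|v_{ti}|$ reaches $1$. A \emph{heavy piece} is complete when it consists of $N:=\lceil\tau^{-8}\rceil$ consecutive complete blocks. Cut each light row into \emph{light pieces}, each complete as soon as $\sum v_{ti}^2$ reaches $\tau^{-6}$. The last block and the last piece of a row may be incomplete.

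We treat a piece $p$ of row $i$ as a set of columns, and put $v_{tp}:=v_{ti}\ind_{\{t\in p\}}$. Quantities of $p$ count as quantities of row $i$. Distinct pieces containing the same column belong to distinct rows. We will use three immediate bounds:
\begin{equation}\label{eq:sizes}
 \sum_tv_{tp}^2\le\tau^{-8},\qquad |p|\le\tau^{-10}\ \text{ if $p$ is heavy},\qquad \#\{\text{heavy }p: t\in p\}\le\tau^{-2}.
\end{equation}

A complete block is \emph{good} if its columns with label $0$ have weight at most $1/8$, and each of the labels $1$ and $2$ has weight at least $1/3$. A heavy piece $p$ \emph{objects} to a column $t\in p$ in either of two cases:
\begin{itemize}
\item the block of $t$ is immediately preceded in $p$ by a block that is not good;
\item the earlier columns with label $0$ in the block of $t$ have weight greater than $1/8$.
\end{itemize}
Light pieces never object. Objections have depth $1$.

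A column is \emph{shared} if it has label $0$ and no piece objects to it. Any other column is \emph{private} to player $2$ if it has label $2$, and to player $1$ otherwise.

\begin{lemma}[Distribution of shared columns]\label{lem:labels}\leavevmode
\begin{enumerate}
\item For every heavy piece $p$, every interval $I$ of times and each player $\ell$, surely
\[
 2\sum_{t\in I\text{ shared}}|v_{tp}|-\sum_{t\in I\text{ private to }\ell}|v_{tp}|\le1 .
\]
\item A given piece objects to some column with probability at most $\tau^{41}$. A given column receives an objection with probability at most $\tau^{39}$.
\item Each complete piece $p$ satisfies $\sum_{t\text{ shared}}v_{tp}^2\ge\tau^{-5}$, except with negligible probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The shared columns of a block have weight at most $1/8+\alpha\le1/6$. If there are any, then the preceding block of $p$, if it exists, has weight at least $1/3$ private to $\ell$. For all but the first two blocks of $p$ that meet $I$, the preceding block lies inside $I$. So the left side is at most $2/3$.

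(2) A block has weight at most $1+\alpha$, and the squares of its entries sum to at most $2\alpha$. An objection requires that in some block the weight of some label deviates from its mean by at least $1/16$. By Hoeffding's inequality, this has probability at most $6Ne^{-1/(256\alpha)}\le\tau^{41}$. The second claim follows from \eqref{eq:sizes}.

(3) For $t\in p$, let $E_t$ be the event that $\lambda_t=0$ and no piece other than $p$ objects to $t$. Then $\PP(E_t)\ge1/40$, and by Lemma~\ref{lem:local} the pairs $(\lambda_t,\ind_{E_t})$, $t\in p$, are independent. If $p$ is light, then $E_t$ says that $t$ is shared, and Hoeffding's inequality gives the claim.

If $p$ is heavy, group its blocks into $\lfloor N/2\rfloor$ consecutive pairs. Independently for each pair, with probability at least $1/80$, the first block is good and $E_t$ holds for the first column $t$ of the second block. That column is then shared, and $v_{tp}^2\ge\tau^2$. Except with probability $e^{-\Omega(N)}$, the sum is therefore at least $N\tau^2/400\ge\tau^{-5}$.
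\end{proof}

\subsection{Two players}
A \emph{strategy} for player $\ell$ is a rule that computes, from $v_1,\dots,v_t$ and $\omega_1,\dots,\omega_t$, a move $\gamma_t$ of the following form:
\begin{itemize}
\item $\gamma_t\in\{-1,1\}$ if $t$ is private to $\ell$;
\item $\gamma_t=0$ if $t$ is private to the other player;
\item $\gamma_t=U_t+\beta_t$ if $t$ is shared, where $|\beta_t|\le1/2$ and $\beta_t$ does not depend on $U_t$.
\end{itemize}

\begin{lemma}[Coupling]\label{lem:coupling}
Any two strategies, one for each player, can be run online with common labels and with noises $U^1_t$, $U^2_t$ such that $\gamma^1_t+\gamma^2_t\in\{-1,1\}$ for all $t$, and such that for each $\ell$ the sequence $(\lambda_t,U_t^\ell)_t$ has the law of $(\omega_t)_t$.
\end{lemma}

\begin{proof}
On a private column, draw the two noises independently. On a shared column, put $\beta:=\beta^1_t+\beta^2_t\in[-1,1]$ and draw $U_t^1$ uniformly. Let $\sigma:=1$ if $U_t^1\ge-\beta$ and $\sigma:=-1$ otherwise, and set
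\[
 U_t^2:=\sigma-\beta-U_t^1 .
\]
The two moves add up to $\sigma$. The map $U_t^1\mapsto U_t^2$ reflects each of the intervals $(-1,-\beta)$ and $(-\beta,1)$ onto itself. So each $U_t^\ell$ is uniform given all the labels and all earlier noise.
\end{proof}

It now suffices to find, for each player, a strategy that keeps $\|\sum_{s\le t}\gamma_sv_s\|_\infty$ bounded when run on the independent seeds $\omega_t$. Fix a player, and call a column \emph{ours} if it is private to that player. The strategy is defined in the next three subsections. It will be evident from the formulas that it has the following property.

\smallskip
\noindent\textbf{Symmetry.} Replacing every $U_t$ by $-U_t$ negates all states, requests and moves, and preserves all objections, alarms and owners.
\smallskip

In particular, states and requests are symmetric random variables, even conditionally on the labels.

\subsection{Balancing most pieces}
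Put $h:=10^6$. For $M\ge1$, let $\psi$ be the odd function given by
\[
 \psi(x):=\min\Big\{M,\frac2h\tan\frac xh\Big\}\quad\Big(0\le x<\frac{\pi h}2\Big),\qquad \psi(x):=M\quad\Big(x\ge\frac{\pi h}2\Big).
\]
Define the potential $F(x):=\exp\int_0^x\psi$, and let $G:=\psi^2F$. The functions $|\psi|$, $F$ and $G$ are even and nondecreasing in $|x|$.

\begin{lemma}[Potential estimates]\label{lem:potential}\leavevmode
\begin{enumerate}
\item $F\ge1+h^2\psi^2/4$ everywhere, and $F(x)\ge e^M$ for $|x|\ge2h$.
\item $17F-h^2G\le90$.
\item If $|s|\le1/(8M)$, then $F(x+s)\le F(x)+\psi(x)F(x)s+\big(G(x)+4h^{-2}F(x)\big)s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $|\psi|<M$ we have $F(x)=\sec^2(x/h)=1+h^2\psi(x)^2/4$. Further out, $F$ grows exponentially at rate $M$. This gives (1).

Claim (2) is trivial if $h^2\psi^2\ge17$. Otherwise $|\psi|<M$, so $F\le21/4$.

For (3), put $V:=\psi^2+4h^{-2}$. Almost everywhere $0\le\psi'\le V/2$. Hence $F''=(\psi'+\psi^2)F\le\frac32VF$ and $|(\log VF)'|\le2M$. Between $x$ and $x+s$, the function $VF$ thus changes by a factor of at most $e^{1/4}\le4/3$, and Taylor's formula applies.
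\end{proof}

Put $\delta:=1/160$. Let $M_p:=\delta/(16\alpha)$ for a heavy piece and $M_p:=\delta/(16\tau)$ for a light piece, and write $\psi_p,F_p,G_p$ for the corresponding functions. Then $|v_{tp}|M_p\le\delta/16$ and $1\le M_p\le1/\tau$. Let $J_p(t)$ be the indicator that $p$ objects to no column $s\le t$.

Each piece keeps \emph{states} $x_p^0,\dots,x_p^{K-1}$, initially zero. When column $t$ arrives, let $\xi_t$ equal $U_t$ if $t$ is shared, $\sign(U_t)$ if $t$ is ours, and $0$ otherwise. For the pieces $p$ containing $t$, put $\xi^0_{tp}:=\xi_t$, and for $0\le k<K$ define
\begin{equation}\label{eq:levels}
\begin{aligned}
 u_p^k(t)&:=8J_p(t)\,\psi_p\big(x_p^k(t-1)\big),\\
 c_t^k&:=20\,\ind_{\{t\text{ shared}\}}\Big[\sum_{q\ni t}v_{tq}u_q^k(t)\Big]_\delta,\\
 \xi_{tp}^{k+1}&:=2\big(v_{tp}u_p^k(t)-c_t^k\big),\\
 x_p^k(t)&:=x_p^k(t-1)+v_{tp}\xi_{tp}^k-v_{tp}^2u_p^k(t).
\end{aligned}
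\end{equation}
The states of other pieces do not change. Here $u_p^k$ is the \emph{request} of $p$ at level $k$, and $c_t^k$ is the correction actually made. The piece updates its state as if its request had been met exactly, and passes the difference to the next level. Define the \emph{provisional move} and its partial sums by
\[
 \bar\gamma_t:=\xi_t-\sum_{k<K}2^{-k}c_t^k,\qquad \bar S_p(t):=\sum_{s\le t}\bar\gamma_sv_{sp}.
\]

We have $|v_{tp}u_p^k(t)|\le\delta/2$ and $|c_t^k|\le1/8$. Hence $|\xi_{tp}^k|\le1$ and $|\bar\gamma_t-\xi_t|\le1/4$. Summing the last line of \eqref{eq:levels} with weights $2^{-k}$ gives
\begin{equation}\label{eq:telescope}
 \bar S_p(t)=\sum_{k<K}2^{-k}x_p^k(t)+2^{-K}\sum_{s\in p,\,s\le t}v_{sp}\xi_{sp}^K .
\end{equation}
The state $x_p^k$ uses only the objections of other pieces and their requests at level $k-1$. By Lemma~\ref{lem:local}(1), at time $t$ the quantities $x_p^k(t-1)$ and $u_p^k(t)$ have depth $k+2$, and $\bar S_p(t-1)$ has depth $K+2$.

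\begin{lemma}[Drift]\label{lem:drift}
Let $p$ be a piece of row $i$, let $t\in p$, and put $u_p^{-1}:=0$. Then
\begin{align}
 \big|\EE[\xi_{tp}^k\mid\calF_{i,t}]\big|&\le\tfrac18|v_{tp}u_p^{k-1}(t)|&&(0\le k\le K),\label{eq:bias}\\
 \EE\big[J_p(t)F_p(x_p^k(t))\big]&\le180&&(0\le k<K).\label{eq:moment}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $k$, for all pieces at once. For $k=0$, \eqref{eq:bias} holds because $U_t$ is symmetric and independent of everything else involved.

Assume \eqref{eq:bias} at levels $0,\dots,k$. We prove \eqref{eq:moment} at level $k$. Write $v:=v_{tp}$, and let $\psi_j,F_j,G_j$ be the values of $\psi_p,F_p,G_p$ at $x_p^j(t-1)$, with $\psi_{-1}=G_{-1}=0$. Work on the event $\{J_p(t)=1\}\in\calF_{i,t}$. The increment of $x_p^j$ is $v\xi_{tp}^j-8v^2\psi_j$, whose absolute value is at most $2|v|\le1/(8M_p)$. By monotonicity, $|\psi_{j-1}\psi_j|F_j\le G_{j-1}+G_j$. So Lemma~\ref{lem:potential}(3) and \eqref{eq:bias} give, for $j\le k$,
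\begin{align*}
 \EE\big[F_p(x_p^j(t))\mid\calF_{i,t}\big]-F_j
 &\le v^2\big(|\psi_{j-1}\psi_j|F_j-8G_j+4G_j+16h^{-2}F_j\big)\\
 &\le v^2\big(G_{j-1}-3G_j+16h^{-2}F_j\big).
\end{align*}
Let $W(t):=\sum_{j\le k}2^{j-k}F_p(x_p^j(t))$. Summing, and using Lemma~\ref{lem:potential}(2),
\[
 \EE[W(t)\mid\calF_{i,t}]-W(t-1)\le v^2\sum_{j\le k}2^{j-k}\big(16h^{-2}F_j-G_j\big)\le\frac{v^2}{h^2}\big(180-W(t-1)\big).
\]
Since $J_p$ is nonincreasing, it follows that
\[
 \EE[J_p(t)W(t)]\le\Big(1-\frac{v^2}{h^2}\Big)\EE[J_p(t-1)W(t-1)]+180\,\frac{v^2}{h^2}.
\]
Now $W(0)\le2$, and nothing changes at columns outside $p$. Hence $\EE[J_p(t)W(t)]\le180$ for all $t$, which implies \eqref{eq:moment}.

Next we deduce \eqref{eq:bias} at level $k+1$. By \eqref{eq:moment} and Lemma~\ref{lem:potential}(1), every request satisfies $\EE\,u_q^k(t)^2\le256\cdot180/h^2\le10^{-7}$. If $p$ objects to $t$, then $\xi_{tp}^{k+1}=0$. Otherwise, put
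\[
 y:=v_{tp}u_p^k(t),\qquad Z:=\sum_{q\ni t,\,q\ne p}v_{tq}u_q^k(t),
\]
and let $\chi$ be the indicator that no other piece objects to $t$. By Lemma~\ref{lem:local}(2), the label $\lambda_t$, the pair $(\chi,Z)$ and $\calF_{i,t}$ are independent. The summands of $Z$ are independent and symmetric, so $\EE Z^2\le10^{-7}$. Symmetry also gives $\EE\big[\chi[Z]_\delta\big]=0$. Therefore
\[
 \EE[c_t^k\mid\calF_{i,t}]=\EE\big[\chi\,([Z+y]_\delta-[Z]_\delta)\mid\calF_{i,t}\big].
\]
The variable on the right lies between $0$ and $y$, and it equals $y$ when $\chi=1$ and $|Z|\le\delta/2$. By Lemma~\ref{lem:labels}(2) and Chebyshev's inequality,
\[
 \big|\EE[\xi_{tp}^{k+1}\mid\calF_{i,t}]\big|\le2|y|\big(\tau^{39}+4\cdot10^{-7}\delta^{-2}\big)\le|y|/8 .\qedhere
\]
\end{proof}

\begin{lemma}[Few pieces are exceptional]\label{lem:few}
Let $H:=4h+1$. The probability that $\max_t|\bar S_p(t)|>H$ is at most $\tau^{30}$ if $p$ is heavy, and is negligible if $p$ is light.
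\end{lemma}

\begin{proof}
Consider the last sum in \eqref{eq:telescope}. By \eqref{eq:bias} and \eqref{eq:sizes}, the absolute values of the conditional means of its terms add up to at most $M_p\sum_sv_{sp}^2\le\tau^{-9}$. By the Azuma--Hoeffding inequality, its martingale part stays in $[-\tau^{-9},\tau^{-9}]$ except with negligible probability. Since $2^{-K}\le\tau^{10}$, the last term of \eqref{eq:telescope} is then at most $1$ in absolute value.

The first sum in \eqref{eq:telescope} is at most $4h$ in absolute value if all states lie in $[-2h,2h]$. By \eqref{eq:moment} and Lemma~\ref{lem:potential}(1),
\[
 \PP\{J_p(t)=1,\ |x_p^k(t)|\ge2h\}\le180e^{-M_p}.
\]
For a light piece, $J_p\equiv1$ and $180KTe^{-M_p}$ is negligible. For a heavy piece, $e^{-M_p}\le\tau^{100}$. By Lemma~\ref{lem:labels}(2) and \eqref{eq:sizes}, some state then leaves $[-2h,2h]$ with probability at most $\tau^{41}+180K\tau^{90}$.
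\end{proof}

\subsection{Exceptional pieces}
Heavy pieces may raise \emph{alarms} of orders $0,\dots,K$. A heavy piece $p$ has an alarm of order $0$ at time $t$ if $|\bar S_p(s)|>H$ for some $s<t$. It has an alarm of order $k+1$ at time $t$ if there are at least two columns $s\in p$, $s<t$, with the following property: some other heavy piece containing $s$ has an alarm of order $k$ at time $s$. Alarms never stop. An alarm of order $k$ has depth $K+2+k$.

\begin{lemma}[Recursion for successive orders]\label{lem:alarms}
A given heavy piece has an alarm of order $K$ at a given time with negligible probability.
\end{lemma}

\begin{proof}
Let $\pi_k$ be the largest probability of an alarm of order $k$, over all pieces and times. Then $\pi_0\le\tau^{30}$. Let $p$ be a heavy piece of row $i$, let $s<s'$ be columns of $p$, and let $q\ni s$ and $q'\ni s'$ be heavy pieces other than $p$. The alarms of $q$ at time $s$ are $\calF_{i,s'}$--measurable. By Lemma~\ref{lem:local}(2), they are independent of the alarms of $q'$ at time $s'$. A union bound using \eqref{eq:sizes} gives $\pi_{k+1}\le(\tau^{-12}\pi_k)^2$. Hence $\tau^{-24}\pi_k\le(\tau^6)^{2^k}$, and $2^K\ge\tau^{-10}$.
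\end{proof}

Suppose that column $t$ is ours and that some heavy piece containing it has an alarm at time $t$. The \emph{owner} of $t$ is then the heavy piece containing $t$ with the alarm of highest order, ties being broken by row index. The other heavy pieces containing $t$ \emph{lose} this column. All remaining columns have no owner.

Each heavy piece keeps one more state $z_p$, initially zero. Define
\[
 \hat\gamma_t:=\begin{cases}
 -\sign\big(v_{tp}z_p(t-1)\big),&\text{if $t$ has an owner $p$ with an alarm of order $0$ and $z_p(t-1)\ne0$},\\
 \bar\gamma_t,&\text{otherwise},
 \end{cases}
\]
and
\[
 z_p(t):=z_p(t-1)+v_{tp}\cdot\begin{cases}\hat\gamma_t,&\text{if $p$ owns $t$},\\ \bar\gamma_t,&\text{otherwise.}\end{cases}
\]
For every piece, put $\hat S_p(t):=\sum_{s\le t}\hat\gamma_sv_{sp}$. The state $z_p$ ignores the decisions of other owners, and this keeps it local. Indeed, at time $t$ the quantity $z_p(t-1)$ has depth $2K+3$, and $\hat S_p(t-1)$ has depth $2K+4$.

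\begin{lemma}[All pieces are balanced]\label{lem:pieces}
With probability $1-O(T^{-5})$, we have $|\hat S_p(t)|\le H+3$ for all pieces $p$ and all $t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:alarms}, we may assume that no alarm of order $K$ occurs. Let $p$ be heavy, and fix $k<K$. After $p$ has lost two columns to owners whose highest alarm had order $k$, it has an alarm of order $k+1$, and it cannot lose to such an owner again. So $p$ loses at most $2K$ columns, and
\begin{equation}\label{eq:lost}
 |\hat S_p(t)-z_p(t)|\le4K\alpha\le1/2 .
\end{equation}

Suppose that $z_p(t)>H+2\alpha$, and let $s<t$ be the last time with $z_p(s)\le H+2\alpha$. The steps of $z_p$ have size at most $2\alpha$, so $z_p>H$ throughout $[s,t]$. Until $p$ has an alarm of order $0$, the state $z_p$ agrees with $\bar S_p$. Hence $p$ has this alarm at all times after $s$.

Consider the columns $r\in p\cap(s,t]$. If $r$ is ours and $p$ does not lose it, then $z_p$ decreases by $|v_{rp}|$. If $p$ loses $r$, then $z_p$ increases by at most $|v_{rp}|$. If $r$ is shared, then $z_p$ increases by at most $2|v_{rp}|$. Otherwise it does not move. By Lemma~\ref{lem:labels}(1),
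\[
 z_p(t)\le H+2\alpha+1+4K\alpha\le H+2 .
\]
The same argument bounds $-z_p(t)$. With \eqref{eq:lost}, this settles the heavy pieces.

Now let $p$ be a light piece of row $i$, and let $t\in p$. The difference $\hat\gamma_t-\bar\gamma_t$ is a function of $\omega_t$ and of the objections, alarms and states $z_q(t-1)$ of the heavy pieces $q\ni t$. It is therefore independent of $\calF_{i,t}$. It is symmetric and bounded by $2$. By Lemma~\ref{lem:few} and \eqref{eq:sizes}, it is nonzero with probability at most $\tau^{28}$. So $\hat S_p-\bar S_p$ is a martingale with increments at most $2\tau$ and predictable quadratic variation at most $4\tau^{20}$. Freedman's inequality \cite{Freedman} gives
\[
 \PP\Big\{\max_t|\hat S_p(t)-\bar S_p(t)|>1\Big\}\le2\exp\Big(-\frac1{2(4\tau^{20}+2\tau)}\Big),
\]
which is negligible. Lemma~\ref{lem:few} completes the proof.
\end{proof}

\subsection{Cancelling the totals of finished pieces}
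A row may consist of many pieces, so we must stop their totals from accumulating. Put $\eps_0:=\tau^4$ and $\eps_k:=\eps_{k-1}^{3/2}$, and note that $\eps_K\le T^{-2}$. Let $w_i(t):=\hat S_p(t)$ if a piece $p$ of row $i$ is completed at time $t$, and $w_i(t):=0$ otherwise.

Each row keeps states $y_i^0,\dots,y_i^K$, initially zero. For $0\le k\le K$, define requests and disturbances by
\[
 r_i^k(t):=\eps_k\ind_{\{t\text{ shared}\}}\sign\big(y_i^k(t-1)\big),\qquad
 \eta_{ti}^{k+1}:=-\sum_{j\ne i}v_{tj}r_j^k(t).
\]
The states are updated by
\begin{align*}
 y_i^0(t)&:=y_i^0(t-1)-v_{ti}^2r_i^0(t)+w_i(t),\\
 y_i^k(t)&:=y_i^k(t-1)-v_{ti}^2r_i^k(t)+v_{ti}\eta_{ti}^k\qquad(1\le k\le K).
\end{align*}
The player's move is
\begin{equation}\label{eq:move}
 \gamma_t:=\hat\gamma_t+[\zeta_t]_{1/4},\qquad\text{where}\quad\zeta_t:=-\sum_{k=0}^K\sum_jv_{tj}r_j^k(t).
\end{equation}
This is a strategy. Indeed, $\zeta_t=0$ on private columns, and on shared columns $\gamma_t-U_t$ is at most $1/2$ in absolute value and does not depend on $U_t$. The states $y_i^k$ have no effect on $\hat\gamma$. At time $t$, the quantity $y_i^k(t-1)$ therefore has depth $2K+4+k\le4K$.

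\begin{lemma}[Small disturbances]\label{lem:small}
With probability $1-O(T^{-5})$, for all $i$ and $t$ we have $|\zeta_t|\le1/4$ and $\sum_{k=1}^K|y_i^k(t)|\le1$.
\end{lemma}

\begin{proof}
Condition on all the labels. By Lemma~\ref{lem:local}(2) and symmetry, the requests $r_j^k(t)$, $j\in R_t$, are independent and symmetric, and they are bounded by $\eps_k$. Hoeffding's inequality gives
\[
 \PP\Big\{\Big|\sum_jv_{tj}r_j^k(t)\Big|>\eps_k^{1/2}\Big\}\le2e^{-1/(2\eps_k)},
\]
which is negligible. As $\sum_k\eps_k^{1/2}\le1/4$, this proves the first claim.

Fix $k\ge1$ and put $\nu:=2\eps_k/\eps_{k-1}^2=2\eps_{k-1}^{-1/2}$. For $i\in R_t$, the variable $\eta_{ti}^k$ is independent of $\calF_{i,t}$, and
\[
 \EE\exp(\nu v_{ti}\eta_{ti}^k)\le\exp(\nu^2v_{ti}^2\eps_{k-1}^2/2)=\exp(\nu\eps_kv_{ti}^2).
\]
For $s<t$, let $Y_{s,t}$ be the sum of $v_{mi}\eta_{mi}^k-\eps_kv_{mi}^2$ over the shared columns $m\in(s,t]$. Conditioning successively on $\calF_{i,m}$ gives $\EE e^{\nu Y_{s,t}}\le1$. Hence
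\[
 \PP\{Y_{s,t}>\eps_{k-1}^{1/4}\}\le\exp(-2\eps_{k-1}^{-1/4})\le e^{-2/\tau}.
\]
If $y_i^k(t)>0$ and $s<t$ is the last time with $y_i^k(s)\le0$, then the update rule gives $y_i^k(t)\le2\eps_k+Y_{s,t}$. By a union bound and symmetry, with the stated probability $|y_i^k(t)|\le3\eps_{k-1}^{1/4}$ for all $i$, $t$ and $k\ge1$. These bounds sum to less than $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Work on the events of Lemmas~\ref{lem:labels}(3), \ref{lem:pieces} and~\ref{lem:small}. They hold together with probability $1-O(T^{-5})$.

We first show that $|y_i^0(t)|\le H+4$ always, by induction over the pieces of row $i$. Suppose this holds when a piece begins. At a shared column, the request replaces $|y_i^0|$ by a number that is at most $\max\{|y_i^0|-\eps_0v_{ti}^2,\ \eps_0\}$. Over a complete piece, the amounts $\eps_0v_{ti}^2$ at shared columns add up to at least $\eps_0\tau^{-5}>H+4$. So $|y_i^0|\le\eps_0$ just before the total of that piece is added, and this total is at most $H+3$ in absolute value.

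Next, $v_{ti}\zeta_t=\sum_{k=0}^K\big(v_{ti}\eta_{ti}^{k+1}-v_{ti}^2r_i^k(t)\big)$, and the truncation in \eqref{eq:move} is inactive. Summing the update rules gives
\[
 \sum_{s\le t}\gamma_sv_{si}=\sum_{s\le t}\big(\hat\gamma_sv_{si}-w_i(s)\big)+\sum_{k=0}^Ky_i^k(t)+\sum_{s\le t}v_{si}\eta_{si}^{K+1}.
\]
The first term is the partial sum of the unfinished piece of row $i$, so its absolute value is at most $H+3$. The second is bounded by $H+5$. The third is bounded by $\eps_K\sum_{s,j}|v_{sj}|\le\eps_KT^2\le1$.

Each player thus keeps all prefix sums within $2H+9$, with probability $1-O(T^{-5})$. Couple the two players by Lemma~\ref{lem:coupling} and output $\sigma_t:=\gamma_t^1+\gamma_t^2$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was proved in Section~\ref{sec:lower}. For the upper bound, divide the input by $a+10^6bL$, so that all columns have Euclidean norm at most $1$ and entries at most $\alpha$ in absolute value. Then make two changes, both online.

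First, replace the first nonzero entry of each row by zero. This changes each prefix sum by at most $\alpha$. Two columns have at most one row in common, so each remaining nonzero entry is determined by its own column and the first column of its row. Hence at most $T^2$ nonzero entries remain.

Second, split each row into two rows, one holding the entries of absolute value greater than $\tau$ and the other holding the rest. This preserves the column norms and does not decrease the girth. A bound for the new rows gives twice that bound for the old ones.

Since $250L>8K$, Proposition~\ref{prop:upper} applies and gives \eqref{eq:UB}. Each player updates $O(K)$ numbers for each nonzero entry.
\end{proof}

For random supports we precede the algorithm by a deterministic online filter. It \emph{discards} an arriving column if that column would form a cycle of length less than $250L$ with the columns kept so far. This can be tested by breadth-first search. A discarded column receives the sign $+1$, and the algorithm is shown a zero column in its place.

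\begin{lemma}[Few columns are discarded]\label{lem:fewcycles}
Fix $\eps>0$, and let $T$ be large in terms of $\eps$. Let $Q_1,\dots,Q_T$ be independent random sets of at most $d$ rows. Suppose that for all rows $i\ne j$,
\[
 \sum_t\PP\{i\in Q_t\}\le\Delta,\qquad\sum_t\PP\{i,j\in Q_t\}\le T^{-\eps},
\]
where $\Delta\ge1$ and $d\Delta\le T^{\eps/(1000L)}$. Then the following holds with probability at least $1-1/T$. For every ordering of the sets and every choice of vectors supported in them, each row lies in the support of fewer than $m:=\lceil4/\eps\rceil$ discarded columns.
\end{lemma}

\begin{proof}
Put $g:=\lceil250L\rceil$. A \emph{tangle} is a list of at most $mg$ of the sets $Q_t$, with distinct indices, in which every set after the first meets the union of its predecessors, and at least $m$ sets meet that union in two or more rows.

Suppose that $m$ discarded columns contain row $i$. Each of them lies on a cycle of length less than $g$ whose other columns were kept. Treat these cycles in turn. List the discarded column first, and then, in cyclic order, the columns of its cycle that are not yet listed. Every set after the very first meets an earlier one. Each cycle contributes at least one new column, and the last column it contributes has both of its rows on the cycle among the earlier sets. So we obtain a tangle, and it suffices to show that tangles are unlikely.

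We count tangles one set at a time. The union of the sets already listed has at most $mgd$ rows. Given those sets, the expected number of other sets that meet the union is at most $mgd\Delta$. The expected number that meet it in at least two rows is at most $(mgd)^2T^{-\eps}$. Summing over the length of the list, its first index, and the positions of $m$ sets of the second kind, the expected number of tangles is at most
\[
 mg\,T\,(2mgd\Delta)^{mg}\big((mgd)^2T^{-\eps}\big)^m\le T\big(T^{-2\eps/3+o(1)}\big)^m\le T^{-1}.
\]
Here we used $(d\Delta)^{g+2}\le T^{\eps/3}$ and $(2mg)^{g+3}=T^{o(1)}$.
\end{proof}

For large sparsity we use the following case of \cite[Theorem~1.1]{ATbf}.

\begin{theorem}[\cite{ATbf}]\label{thm:bf}
There are absolute constants $c,C>0$ and an efficient randomized online algorithm whose prefix discrepancy, on any fixed sequence of $T$ vectors in $[-1,1]^n$ with at most $d\ge2$ nonzero entries each, exceeds $C\sqrt d$ with probability at most $CT\exp\big(-cd/\log^3(ed)\big)$.
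\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
If $d>(\log T)^2$, apply Theorem~\ref{thm:bf}. Otherwise take $c:=1/4000$ in the corollary, and put $\Delta:=Td/n$ and $\eps:=1/2$. For large $n$,
\[
 d\Delta\le(\log T)^4\,n^{c/\log\log n}\le T^{1/(2000L)},\qquad
 \sum_t\PP\{i,j\in Q_t\}\le\frac{Td^2}{n^2}\le T^{-1/2}.
\]
On the event of Lemma~\ref{lem:fewcycles}, the discarded columns contribute less than $8$ to each coordinate of each prefix sum. The filtered input is fixed and has girth at least $250L$. Theorem~\ref{thm:main} with $a=\sqrt d$ and $b=1$ completes the proof, since $L=(1+o(1))\log\log n$.
\end{proof}

\end{document}
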